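\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Kesten--Stigum Threshold of the Hypergraph Stochastic Block Model from the Hardness of Planted CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the computational limits of community detection in the hypergraph stochastic block model (HSBM) with constant average degree. The Kesten--Stigum (KS) threshold is conjectured to be the limit of efficient algorithms. We derive this threshold, with its sharp constant, from the finite-alphabet form of the planted constraint satisfaction (CSP) conjecture, which specifies only a polynomial exponent. The result concerns estimators that have exponentially small error probability, and estimators that tolerate a small linear number of hyperedge edits. For two balanced communities, any fixed hyperedge order and large constant degree, such estimators exist in polynomial time above the KS threshold and, under the conjecture, do not exist below it. Exhaustive search, in contrast, succeeds below the threshold by a factor that is exponential in the hyperedge order. The converse follows from an unconditional reduction for any number of communities, which runs Glauber dynamics on a random hypergraph with randomness that the reduction itself cannot read.
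\end{abstract}

\section{Introduction}

The hypergraph stochastic block model (HSBM) is the standard testbed for community detection from higher-order interactions. For logarithmic degrees, Zhang and Tan~\cite{ZT} found the exact recovery threshold of the general uniform model and attained it in polynomial time, provided that no two communities share a second-order degree profile; see~\cite{DW} for non-uniform models. Their algorithm starts from the pairwise projection of the hypergraph. They asked whether methods acting on the adjacency tensor can use the information that this projection destroys.

This question is most delicate at constant degree, where the goal is \emph{weak recovery}. Pairwise information then suffices above the Kesten--Stigum (KS) threshold~\cite{ACKZ,PZ,SZ,FSZ}. For hyperedges of order at least $7$ and large degree, higher-order information makes recovery statistically possible below that threshold, even with two symmetric communities~\cite{GP}. Following Decelle et al.~\cite{DKMZ}, one expects that no efficient algorithm can exploit it. Evidence for gaps of this kind comes mainly from lower bounds against low-degree polynomials~\cite{HS,SW,Kun}. As noted in~\cite{SW}, average-case reductions have not appeared able to capture such sharp thresholds.

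For planted constraint satisfaction problems (CSPs) there is a much coarser conjecture. Feldman, Perkins and Vempala~\cite{FPV} conjectured that if the noisy constraints on $N$ variables have no correlations of order less than $r$, then efficient algorithms need about $N^{r/2}$ of them. They raised the problem of bringing their framework to bear on the conjecture of~\cite{DKMZ}, and pointed out the difficulty that the gap there is only a constant factor. We connect the two conjectures in the following setting.
\begin{enumerate}
\item There are $k\ge2$ communities of arbitrary relative sizes, finitely many hyperedge orders, and constant average degree.
\item The estimator must be \emph{reliable}, meaning that its error probability is $e^{-\Omega(n)}$, or \emph{robust}, meaning that it tolerates $\Omega(n)$ hyperedge edits. Reliability is a requirement on the uncorrupted model.
\item The only hardness assumption is the planted CSP conjecture over fixed finite alphabets (Assumption~\ref{ass}).
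\end{enumerate}

\subsection{Main Contributions}
\begin{enumerate}
\item For two balanced communities and large constant degree, we show that the KS threshold is the sharp limit of efficient reliable recovery, and of efficient robust recovery (Theorems~\ref{thm:conv} and~\ref{thm:ach}). This covers the standard assortative and disassortative HSBMs of every order.
\item For any $k$, we show that hyperedges without pairwise information do not enable such recovery when they are added to a model in its non-reconstruction regime (Theorem~\ref{thm:gen}). They may have any constant density.
\item The main technical difficulty is that a reduction must produce pairwise information about labels that it does not know. We plant the pairwise part on known labels, and then move to new labels by Glauber dynamics driven by the CSP secret. Auxiliary CSP samples let us describe each new label by a short program, and the remaining hyperedges are planted on the outputs of these programs (Theorem~\ref{thm:red}).
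\end{enumerate}
We do not rule out fragile algorithms whose error probability decays subexponentially.

\subsection{Organization}
Section~\ref{sec:model} gives the model and the assumption, and Section~\ref{sec:main} states the results. The reduction is described in Section~\ref{sec:red} and analyzed in Section~\ref{sec:guar}. Sections~\ref{sec:conv} and~\ref{sec:ach} prove the converse and achievability results. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries and Problem Statement}\label{sec:model}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\KL$ for relative entropy in nats. A label in $[k]$ is identified with the corresponding unit vector of $\mathbb{R}^k$. Every function on $[k]^d$ is extended multilinearly to $(\mathbb{R}^k)^d$. The empirical distribution of $x\in[k]^n$ is $\hat p_x$. Model parameters are rational and do not depend on $n$.

\subsection{The hypergraph stochastic block model}
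The labels $Z_1,\dots,Z_n$ are i.i.d.\ with a positive law $p$ on $[k]$. A \emph{layer} is a triple $(d,D,\psi)$, where $d\ge2$, $D>0$, and $\psi:[k]^d\to(0,\infty)$ is symmetric with
\begin{align}
\psi(x,p,\dots,p)=1\quad\text{for all }x\in[k].\label{eq:bal}
\end{align}
Given $Z$, each tuple $e\in[n]^d$ occurs in the layer an independent Poisson number of times, with mean $D\psi(Z_e)/(dn^{d-1})$. Condition~\eqref{eq:bal} says that every community has average degree $D$. A \emph{model} is a finite list of layers, generated independently given $Z$. Its hypergraph is denoted by $G$.

\begin{remark}
{\em The usual HSBM includes each $d$-set $S$ with probability $\pi_S=D(d-1)!\,\psi(Z_S)/n^{d-1}$. If we discard orders, multiplicities and tuples with repeated nodes from our model, $S$ is included with probability $1-e^{-\pi_S}$. The resulting law has density at most $\exp(\sum_S\pi_S^2)=O(1)$ relative to the usual one, and the two can be coupled to differ in $O(1)$ hyperedges on average. Our converse results therefore hold for the usual HSBM too.}
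\end{remark}

\subsection{Objective}
An estimator outputs a set $U\subseteq[n]$. Its advantage is
\[
\alpha(U)\triangleq\max_{a\in[k]}|\alpha_a(U)|,\qquad \alpha_a(U)\triangleq\frac1n\sum_{v\in U}\big(\mathbbm{1}\{Z_v=a\}-p_a\big).
\]

\begin{definition}[Reliable weak recovery]
An estimator is reliable if there are $\delta,c>0$ such that $\PP(\alpha(U)<\delta)\le e^{-cn}$ for all large $n$.
\end{definition}

\begin{definition}[Robust weak recovery]
An estimator is robust if there is $\delta>0$ such that, for all large $n$, we have $\PP(\alpha(U)\ge\delta)\ge\delta$ against every randomized adversary that sees $(Z,G)$ and inserts or deletes at most $\delta n$ tuples.
\end{definition}

\subsection{The planted CSP assumption}
A \emph{noisy constraint} is a channel $W(y|a)$ from $\Sigma^K$ to a finite set, where $\Sigma$ is a finite alphabet and all transition probabilities are positive. It has \emph{order at least $r$} if, for uniform $a\in\Sigma^K$, the output is independent of every set of $r-1$ coordinates of $a$.

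A \emph{planted sample} with secret $s\in\Sigma^N$ consists of uniformly random distinct indices $j_1,\dots,j_K\in[N]$ and an output $y\sim W(\cdot|s_{j_1},\dots,s_{j_K})$. In a \emph{null sample}, the channel is instead applied to a fresh uniform input.

\begin{assumption}\label{ass}
Fix a noisy constraint of order at least $r\ge3$ and a constant $c>0$. Given $\lfloor N^{r/2-c}\rfloor$ independent samples, no randomized polynomial-time test distinguishes planted samples with a uniform secret from null samples, with both error probabilities at most $1/3$ for all large $N$.
\end{assumption}

This is the finite-alphabet form of the conjecture that~\cite{FPV} makes for noisy Boolean CSPs and for Goldreich's generator~\cite{Gol}. It is supported by statistical query lower bounds in the Boolean case~\cite{FPV} and by sum-of-squares lower bounds over general alphabets~\cite{KMOW}. Our reduction does use non-Boolean alphabets. The alphabet, the arity and the noise rate are all constants.

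\section{Main Results and Discussions}\label{sec:main}

\subsection{Two kinds of layers}
\subsubsection{Resilient layers}
A layer is \emph{resilient} if $d\ge3$ and $\psi(x,y,p,\dots,p)=1$ for all $x,y\in[k]$. All communities then have the same second-order degree profile in the sense of~\cite{ZT}. To \emph{flatten} a layer is to replace $\psi$ by $1$.

\subsubsection{Non-reconstructible lists}
A list $\cA$ of layers defines a labelled random hypertree $T$. The root $o$ has a label drawn from $p$. For each layer, a node with label $x$ has $\mathrm{Poisson}(D)$ child hyperedges. Each contains $d-1$ new nodes, whose labels have law $\psi(x,y_2,\dots,y_d)\prod_ip_{y_i}$. The list is \emph{non-reconstructible} if
\[
\E\big\|\PP(Z_o=\cdot\mid T,\text{ labels at depth }\ell)-p\big\|_1\to0\quad\text{as }\ell\to\infty.
\]
We use the standard fact that, for each fixed radius, the empirical distribution of labelled neighborhoods in the model converges in probability to that of $T$ (see~\cite{MNS,SZ}).

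\subsection{Main results and discussions}
A \emph{two-community layer} has uniform labels in $\{\pm1\}$. Its kernel and its signal-to-noise ratio are
\[
\psi=1+\sum_{j=2}^d\lambda_j\chi_j,\qquad\chi_j(z)\triangleq\sum_{|S|=j}\prod_{i\in S}z_i,\qquad\SNR\triangleq(d-1)D\lambda_2^2 .
\]
The KS threshold is $\SNR=1$.

\begin{theorem}[Converse]\label{thm:conv}
Suppose that Assumption~\ref{ass} holds. For every $d\ge3$ and $\delta\in(0,1)$ there is $\eta_0>0$ with the following property. For any two-community layer of order $d$ with $\|\psi-1\|_\infty\le\eta_0$ and $\SNR\le1-\delta$, no polynomial-time estimator is reliable, and none is robust.
\end{theorem}

\begin{theorem}[Achievability]\label{thm:ach}
For every $d\ge3$ and $\delta\in(0,1)$ there is $\eta_0>0$ with the following property. For any two-community layer of order $d$ with $\|\psi-1\|_\infty\le\eta_0$ and $\SNR\ge1+\delta$, there is a reliable polynomial-time estimator, and there is a robust one.
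\end{theorem}

Theorem~\ref{thm:conv} is a consequence of the next result, which has no smallness condition.

\begin{theorem}[General converse]\label{thm:gen}
Suppose that Assumption~\ref{ass} holds. For any $k$ and $p$, let a model consist of a non-reconstructible list $\cA$ and a list $\cB$ of resilient layers. Then no polynomial-time estimator is reliable, and none is robust, even if it is told the layer of every tuple.
\end{theorem}

Theorem~\ref{thm:gen} in turn rests on the following unconditional statement.

\begin{theorem}[Reduction]\label{thm:red}
Let $\cA$ be non-reconstructible, let $\cB$ be a nonempty list of resilient layers, and let $P$ be the law of $(Z,G)$ in the combined model. For each $\varepsilon>0$ there are an integer $m$, a noisy constraint of order at least $3m$, and a randomized polynomial-time map from $M=\lfloor N^{3m/2-1/4}\rfloor$ samples to hypergraphs on $n=\lfloor N/(3m)\rfloor^m$ nodes, such that the following hold as $N\to\infty$.
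\begin{enumerate}
\item[(a)] On null samples, the output is within total variation $o(1)$ of the hypergraph of the model with $\cB$ flattened.
\item[(b)] On planted samples with any secret $s$, the output is within total variation $o(1)$ of the $G$-marginal of a law $P_s$ that satisfies $\KL(P_s\|P)\le\varepsilon n$. The bounds are uniform in $s$.
\end{enumerate}
\end{theorem}

We make two remarks on these results.
\begin{enumerate}
\item Theorem~\ref{thm:conv} puts no bound on $D\lambda_j^2$ for $j\ge3$. The higher-order terms may carry any constant amount of information per node, and the threshold still depends only on $D\lambda_2^2$.
\item Theorem~\ref{thm:gen} gives a sharp threshold at \emph{every} degree for some non-uniform models. Take a two-community graph layer and add arbitrary resilient layers. The graph layer is non-reconstructible when $\SNR<1$~\cite{EKPS}, so Theorem~\ref{thm:gen} applies. When $\SNR>1$, the graph layer alone allows efficient robust recovery~\cite{DdNS,MRW}.
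\end{enumerate}

\subsection{The standard two-community HSBM}
The model of~\cite{PZ,GP} has $\psi(z)=1-\lambda+\lambda2^{d-1}\mathbbm{1}\{z_1=\dots=z_d\}$, so that $\lambda_j=\lambda$ for even $j$ and $\lambda_j=0$ for odd $j$. Put
\[
s_d\triangleq\frac{2d(d-1)\log2}{2^{d-1}-1}.
\]
For example, $s_7\approx0.92$, $s_{10}\approx0.24$ and $s_{20}\approx0.001$.

\begin{corollary}\label{cor}
Fix $d\ge3$ and $\delta\in(0,1)$. For all sufficiently large $D$, either sign of $\lambda$, and $\SNR\le1/\delta$, both reliable and robust weak recovery are
\begin{enumerate}
\item possible in polynomial time if $\SNR\ge1+\delta$;
\item impossible in polynomial time if $\SNR\le1-\delta$, under Assumption~\ref{ass};
\item possible in exponential time if $\SNR\ge s_d+\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\|\psi-1\|_\infty\le2^{d-1}|\lambda|\to0$ as $D\to\infty$, which gives the first two parts. The third is the first-moment argument of~\cite{GP}. Under uniform labels, $\E[\psi\log\psi]=(2^{d-1}-1)\lambda^2/2+O(|\lambda|^3)$. Hence $(D/d)\E[\psi\log\psi]\ge\log2+3\gamma$ for some $\gamma>0$.

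Maximize $S(x)=\sum_{e\in G}\log\psi(x_e)$ over $x\in\{\pm1\}^n$ with $|\sum_vx_v|\le\zeta n$, where $\zeta$ is a small constant. Except with exponentially small probability, $Z$ is feasible and $S(Z)\ge(\log2+2\gamma)n$. If $x$ and $Z$ are feasible and $|\langle x,Z\rangle|\le\zeta n$, then $\E[e^{S(x)}|Z]=e^{O(\zeta)n}$. By a union bound, all such $x$ have $S(x)\le(\log2+\gamma)n$, except with exponentially small probability. The gap $\gamma n$ survives a small linear number of edits.
\end{proof}

\subsection{Comparisons with earlier hardness results}
The low-degree bounds of~\cite{HS,SW,Kun} are unconditional, but they concern a restricted class of algorithms. Ding, Hua, Slot and Steurer~\cite{DHSS} deduce hardness below the KS threshold in graphs from a low-degree conjecture applied to the block model itself. Their conclusion covers algorithms that are neither reliable nor robust, but the constant enters through their assumption. Likewise, the spectral planting reductions of~\cite{BBKMW} start from a problem with a conjectured sharp threshold. The reductions of Brennan and Bresler~\cite{BB} start from variants of planted clique and reach the KS scale in dense block models, up to subpolynomial factors. We know of no published reduction that obtains the KS constant of a standard constant-degree block model from an assumption about exponents alone.

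Theorem~\ref{thm:ach} adapts the method of Montanari and Sen~\cite{MS} to hypergraphs. We include it to show that the converse is sharp for the same classes of estimators.

\section{The three-stage reduction}\label{sec:red}

The reduction first draws the layers $\cA$ with labels $X^0$ that it knows. The labels of the final instance are $X^t$, obtained from $X^0$ by Glauber dynamics whose randomness is a function of the secret. The dynamics nearly preserves the joint law of labels and hypergraph. By non-reconstruction, each $X^t_v$ is nearly independent of what the reduction knows. This is what allows a high-order constraint to plant $\cB$ on $X^t$.

There is one obstacle. The label $X^t_v$ depends on the secret values of all nodes near $v$, and no sample is likely to contain all of these nodes. We therefore build $\cA$ out of \emph{links}. A link expresses the difference between the secret values of two nodes through entries of $s$ from a pool that is much smaller than $n$. The label $X^t_v$ then depends only on the value of $v$ and on boundedly many entries of this pool, and samples with these indices are plentiful.

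Indexing nodes by tuples of variables is familiar from spectral algorithms for CSPs~\cite{FPV,WEM}, and adding colliding samples is familiar from~\cite{BKW}. Markov chains are used in a different average-case reduction in~\cite{BJ}.

\subsection{Glauber dynamics and the choice of constants}
Let $A$ be a locally finite hypergraph whose tuples belong to the layers of $\cA$, and let $\psi_e$ be the kernel of the layer of $e$. In one step of the dynamics, each node is marked independently with probability $1/2$. Each marked node $v$ with no marked neighbor redraws its label from the law proportional to $p_{x_v}\prod_{e\ni v}\psi_e(x_e)$. Node $v$ reads all of its randomness from a uniform \emph{seed} $\omega_v\in\{0,1\}^{\mathbb{N}}$.

The \emph{ball} of $v$ consists of $v$ and of all tuples that contain a node at distance less than $t$ from $v$, together with their nodes. The label $X^t_v$ is determined by this ball, its initial labels and its seeds.

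\begin{lemma}\label{lem:mix}
Run the dynamics on $T$, starting from its labels $X^0=Z$. Then $X^t_o$ has law $p$. If $\cA$ is non-reconstructible, then
\[
\E\big\|\PP(X^t_o=\cdot\mid T,X^0)-p\big\|_1\to0\quad\text{as }t\to\infty.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:mix}.
\end{proof}

Let $\psi_{\min}$ and $\psi_{\max}$ be the extreme values of the kernels in $\cB$, and let $\bar d$ be their largest order. Let $\eta\in(0,1)$ be a rational number so small that every kernel in $\cB$ satisfies
\begin{align}
\psi_{\min}/2\le\psi(g_1,\dots,g_d)\le2\psi_{\max}\label{eq:pos}
\end{align}
whenever each $g_i$ is within $\ell_1$ distance $3\eta$ of a probability vector. Choose the other constants in this order.
\begin{enumerate}
\item Choose $t$ so that the expectation in Lemma~\ref{lem:mix} is at most $\eta^2$.
\item Choose $R$ so that the ball of $o$ in $T$ has more than $R$ nodes with probability at most $\eta$.
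\item There are finitely many types $\tau$ of labelled hypertree balls with at most $R$ nodes. For each of them, $X^t_o$ is a measurable function of the seeds. Choose $b$ and functions $F_\tau$ of the first $b$ bits of each seed, such that $F_\tau=X^t_o$ with probability at least $1-\eta$. Let $\mu_\tau$ be the law of $F_\tau$ under uniform seeds.
\item Put $q=\lceil R^2/\eta\rceil$, $\Sigma=(\F_2^b)^q$, $J=2R$ and $m=2\bar dJ+2$. For $\sigma\in\Sigma$ and $c\in[q]$, let $\sigma[c]\in\F_2^b$ be the $c$-th block of $\sigma$.
\end{enumerate}

\subsection{The noisy constraint}
A \emph{program} is a function $\phi:\Sigma\times\Sigma^J\to[k]$ with two properties. For uniform $\sigma$, the law $\mu_\phi$ of $\phi(\sigma,\theta)$ does not depend on $\theta$; and $\|\mu_\phi-p\|_1\le3\eta$. We associate with it the vector
\[
g_\phi(\sigma,\theta)\triangleq\phi(\sigma,\theta)-\mu_\phi+p\in\mathbb{R}^k .
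\]
We also allow one \emph{blank} program, with $g_\phi\equiv p$. There are finitely many programs. For each of them, the coordinates of $g_\phi$ sum to $1$, and
\begin{align}
\E_\sigma\,g_\phi(\sigma,\theta)=p\quad\text{for every }\theta.\label{eq:mean}
\end{align}

The channel $W$ has $K=\bar d(m+J)\ge3m$ inputs $a_1,\dots,a_K$. It produces each of the following two kinds of output with probability $1/2$, and reports the kind.
\begin{itemize}
\item \emph{Linear output.} It returns $a_1+\dots+a_{3m}+\nu$. Here $\nu=0$ with probability $1-\eta/R$, and otherwise $\nu$ is uniform on $\Sigma$.
\item \emph{Hyperedge output.} It picks a uniform layer $(d,D,\psi)$ of $\cB$ and independent uniform programs $\phi_1,\dots,\phi_d$. It cuts the first $d(m+J)$ inputs into $d$ groups of size $m+J$. Let $\sigma_i$ be the sum of the first $m$ inputs of group $i$, and let $\theta_i$ be the list of the other $J$. It returns the layer, the programs, and a bit that equals $1$ with probability
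\[
\psi\big(g_{\phi_1}(\sigma_1,\theta_1),\dots,g_{\phi_d}(\sigma_d,\theta_d)\big)/(4\psi_{\max}).
\]
\end{itemize}

\begin{lemma}\label{lem:order}
$W$ is a noisy constraint of order at least $3m$. Under a uniform input, the bit of a hyperedge output has mean $1/(4\psi_{\max})$, whatever the layer and the programs.
\end{lemma}
\begin{proof}
Positivity follows from~\eqref{eq:pos} and the law of $\nu$. Fix at most $3m-1$ inputs and let the others be uniform. One of $a_1,\dots,a_{3m}$ is free, so the linear output is uniform. At most two groups have all of their first $m$ inputs fixed. For every other group, $\sigma_i$ is uniform and independent of $\theta_i$ and of the remaining groups. By~\eqref{eq:mean}, symmetry and multilinearity, the mean of the bit is $\psi(g,g',p,\dots,p)/(4\psi_{\max})$, where $g$ and $g'$ have coordinate sum $1$. Resilience gives $\psi(g,g',p,\dots,p)=1$.
\end{proof}

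\subsection{Building the layers $\cA$ from links (Stage 1)}
We use only $\mathrm{Poisson}(M/2)$ of the samples. Given $s$, they form a Poisson process. In particular, the samples with linear outputs are independent of those with hyperedge outputs.

Fix disjoint pools $I_1,\dots,I_{3m}\subseteq[N]$ of size $L=\lfloor N/(3m)\rfloor$. The node set is $V=I_1\times\dots\times I_m$, of size $n=L^m$. The \emph{secret value} of $v\in V$ is the sum $\xi_v\in\Sigma$ of the $m$ entries of $s$ that $v$ indexes. A \emph{key} is an element of $I_{m+1}\times\dots\times I_{3m-1}$.

Keep the linear samples whose first $3m$ indices lie in $I_1\times\dots\times I_{3m}$. Each specifies a node, a key and an index in $I_{3m}$. For every key that occurs in exactly two kept samples, order the two at random and add their outputs. This gives a \emph{link} $(u,v,h,h',y)$. The quadruples $(u,v,h,h')$ are i.i.d.\ uniform on $V^2\times I_{3m}^2$. On planted samples the key cancels, and
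\begin{align}
y=\xi_u+\xi_v+s_h+s_{h'}+\nu',\qquad\PP(\nu'\ne0)\le2\eta/R,\label{eq:link}
\end{align}
where the errors $\nu'$ are i.i.d.\ and independent of the quadruples.

Draw i.i.d.\ labels $X^0$ from $p$, and draw a template hypergraph from the layers $\cA$ with these labels. Consider each template tuple $(u,u_2,\dots,u_d)$ and each $i\ge2$. Take the first unused link $(u,v,h,h',y)$ with $X^0_v=X^0_{u_i}$, and replace $u_i$ by $v$. Call the resulting hypergraph $A$. Each tuple of $A$ thus carries a star of links that spans its nodes.

\subsection{Assigning programs (Stage 2)}
Give each node $w$ an independent uniform \emph{color} $c_w\in[q]$ and \emph{mask} $\beta_w\in\F_2^b$. A node $v$ is \emph{good} if its ball is a hypertree with at most $R$ nodes, these nodes have distinct colors, and the type $\tau$ of the ball, labelled by $X^0$, satisfies $\|\mu_\tau-p\|_1\le3\eta$.

Let $v$ be good. The links carried by the tuples of its ball form a spanning tree of the ball. List their indices $h,h'$, and pad the list with fresh uniform indices to obtain the \emph{address} $h_v\in I_{3m}^J$. For a node $w$ of the ball and $\theta\in\Sigma^J$, let
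\[
\Gamma_{v,w}(\theta)\triangleq\sum(y+\theta_i+\theta_{i'}).
\]
The sum runs over the links on the path from $v$ to $w$, and $i,i'$ are the positions in $h_v$ of the two indices of the link. Define
\begin{align}
\phi_v(\sigma,\theta)\triangleq F_\tau\Big(\big((\sigma+\Gamma_{v,w}(\theta))[c_w]+\beta_w\big)_{w}\Big).\label{eq:prog}
\end{align}
The colors are distinct. Hence, for every $\theta$ and uniform $\sigma$, the arguments of $F_\tau$ are independent and uniform. It follows that $\phi_v$ is a program, with $\mu_{\phi_v}=\mu_\tau$.

A node that is not good receives the blank program and a fresh uniform address.

\subsection{Extracting the layers $\cB$ (Stage 3)}
Fix a layer $(d,D,\psi)$ of $\cB$. A tuple $e=(v_1,\dots,v_d)$ is \emph{admissible} if the $d(m+J)$ indices in the list $(v_1,h_{v_1},\dots,v_d,h_{v_d})$ are distinct. A sample \emph{matches} $e$ if its indices begin with this list and its output consists of this layer, the programs $\phi_{v_1},\dots,\phi_{v_d}$ and the bit $1$.

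On null samples, Lemma~\ref{lem:order} shows that the number of matches of an admissible tuple is Poisson with a known mean $\gamma_N=\Theta(MN^{-d(m+J)})$, the same for all such tuples. Put $\bar\rho=D/(dn^{d-1})$. Then
\[
\gamma_N/\bar\rho=\Theta\big(N^{m/2-dJ-1/4}\big)\to\infty .
\]
For each match, independently with probability $\bar\rho/\gamma_N$, output one copy of $e$. For each inadmissible tuple, output $\mathrm{Poisson}(\bar\rho)$ copies. Let $B$ collect these tuples over all layers of $\cB$. The reduction returns $G=(A,B)$. It runs in time polynomial in $N$.

\section{Theoretical Guarantees of the Reduction (Theorem~\ref{thm:red})}\label{sec:guar}

\subsection{Theoretical guarantees of Stage 1}
The number of kept samples with a given key is Poisson with mean $\Theta(M/L^{2m-1})=o(1)$. The number of links is therefore binomial with mean $\Theta(M^2/L^{2m-1})=\Theta(n\sqrt N)$. By Chernoff bounds, with probability $1-o(1)$ every node has $\Omega(\sqrt N)$ links to every class of $X^0$, while the template requests only $O(\log n)$ links per node. Also, $\mathrm{Poisson}(M/2)\le M$ with probability $1-o(1)$.

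At a cost of $o(1)$ in total variation, we may thus assume unlimited supplies of samples and of i.i.d.\ links. We do so from now on.

Condition on $X^0$, and on the first node and the label pattern of each template tuple. The other nodes of the template are then independent and uniform in their classes, and so are their replacements. Hence $(X^0,A)$ has exactly the law $P_\cA$ of the model $\cA$. Links are selected by their endpoints only, so the indices and errors of the used links remain i.i.d.\ and independent of $(X^0,A)$.

On null samples, given Stages 1 and 2, every tuple occurs in each layer of $B$ an independent $\mathrm{Poisson}(\bar\rho)$ number of times. This proves part (a).

\subsection{Theoretical guarantees of Stage 2}
Now fix a secret $s$. For the analysis, let the first $b$ bits of the seed $\omega_w$ be $\xi_w[c_w]+\beta_w$, and let its other bits be fresh. Because of the masks, the seeds are i.i.d.\ uniform and independent of $X^0$, $A$, the links and the colors. Let $X=X^t$ be the result of the dynamics on $A$ with these seeds, started from $X^0$. We define $P_s$ to be the law of $(X,(A,B))$.

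\begin{lemma}\label{lem:stat}
The law of $(X,A)$ has relative entropy $o(n)$ with respect to $P_\cA$.
\end{lemma}
\begin{proof}
The Poisson formula gives $P_\cA(x,A)=c(A)\,\pi_A(x)\,e^{-n\Lambda(x)}$, where $c(A)$ does not depend on $x$ and
\[
\pi_A(x)=\prod_vp_{x_v}\prod_{e\in A}\psi_e(x_e),\qquad\Lambda(x)=\sum_{(d,D,\psi)\in\cA}\frac Dd\,\psi(\hat p_x,\dots,\hat p_x).
\]
The $t$-step kernel $Q_A$ of the dynamics is reversible for $\pi_A$. Therefore
\[
\frac{P_\cA(x^0,A)\,Q_A(x^0,x)}{P_\cA(x,A)\,Q_A(x,x^0)}=e^{n(\Lambda(x)-\Lambda(x^0))}.
\]
The numerator is the law of $(X^0,X,A)$. The denominator is a law whose $(x,A)$-marginal is $P_\cA$. By data processing, the relative entropy in the lemma is at most $n\,\E[\Lambda(X)-\Lambda(X^0)]$.

Clearly $\hat p_{X^0}\to p$ in probability. By local convergence and Lemma~\ref{lem:mix}, $\E[\hat p_X|X^0,A]\to p$ in probability. Given $(X^0,A)$, labels of nodes at distance more than $2t$ are independent, and all but a fraction $o(1)$ of the pairs are that far apart. Hence $\hat p_X\to p$ in probability. Since $\Lambda$ is a polynomial in the empirical distribution, the lemma follows.
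\end{proof}

Write $g_v\triangleq g_{\phi_v}(\xi_v,s_{h_v})$, where $s_{h_v}\in\Sigma^J$ lists the entries of $s$ at the address of $v$.

\begin{lemma}\label{lem:approx}
For a uniformly random node $v$, we have $\E\|g_v-X_v\|_1\le15\eta+o(1)$. A uniformly random tuple is admissible with probability $1-o(1)$.
\end{lemma}
\begin{proof}
The ball of $v$ fails to be a hypertree with at most $R$ nodes with probability at most $\eta+o(1)$. If it is such a hypertree, its colors collide with probability at most $\eta$. The law $\mu_\tau$ is within $2\eta$ of the conditional law of $X_v$ given the labelled ball. By the choice of $t$ and Markov's inequality, the latter is farther than $\eta$ from $p$ with probability at most $\eta+o(1)$. So $v$ is good except with probability $3\eta+o(1)$.

A good ball contains an erroneous link with probability at most $2\eta$. If it contains none, then~\eqref{eq:link} telescopes to $\xi_v+\Gamma_{v,w}(s_{h_v})=\xi_w$ for every $w$ in the ball. In that case~\eqref{eq:prog} evaluates $F_\tau$ at the true seeds. This value differs from $X_v$ with probability at most $\eta$. Altogether,
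\[
\E\|g_v-X_v\|_1\le3\eta+2(3\eta+2\eta+\eta)+o(1).
\]

The nodes of a random tuple have distinct coordinates and disjoint balls with probability $1-o(1)$. Their address entries are then independent and uniform on $I_{3m}$, so they are distinct with probability $1-O(1/L)$.
\end{proof}

\subsection{The overall relative entropy}
Let $\mathcal{H}$ denote all the randomness of Stages 1 and 2, together with the seeds. It is independent of the samples with hyperedge outputs. Given $\mathcal{H}$, the tuples of a layer of $B$ occur independent Poisson numbers of times, with means $\bar\rho\,\tilde\psi_e$. Here $\tilde\psi_e=\psi(g_{v_1},\dots,g_{v_d})$ for admissible $e$, and $\tilde\psi_e=1$ otherwise. Under $P$ with labels $X$, the means are $\bar\rho\,\psi(X_e)$.

We use $\KL(\mathrm{Poisson}(x)\|\mathrm{Poisson}(y))\le(x-y)^2/y$, the bounds~\eqref{eq:pos} and multilinearity. The relative entropy between the two conditional laws of the layer is then at most
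\[
C\bar\rho\sum_{e\in V^d}\Big(\mathbbm{1}\{e\text{ is inadmissible}\}+\sum_{i=1}^d\|g_{v_i}-X_{v_i}\|_1\Big),
\]
where $C$ depends only on $\cB$. The chain rule, the convexity of relative entropy, and Lemmas~\ref{lem:stat} and~\ref{lem:approx} now give
\[
\KL(P_s\|P)\le C'\eta n+o(n),
\]
where $C'$ depends only on $\cB$. No estimate depends on $s$. Taking $\eta<\varepsilon/(2C')$ proves part (b). \hfill$\square$

\section{Proof of Converse (Theorems~\ref{thm:conv} and~\ref{thm:gen})}\label{sec:conv}

The \emph{distance} between $(z,G)$ and $(z',G')$ is the number of differing labels plus the number of insertions and deletions needed to turn $G$ into $G'$. The next lemma follows the classical route from concentration to transportation inequalities~\cite{Mar,BG}.

\begin{lemma}\label{lem:conc}
For any model with law $P$, there is a constant $C$ such that the following hold.
\begin{enumerate}
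\item[(a)] If $F(Z,G)$ is $1$-Lipschitz, then $\log\E e^{\theta(F-\E F)}\le Cn\theta^2$ for $|\theta|\le1$.
\item[(b)] If $\KL(P'\|P)\le\varepsilon n$ with $\varepsilon\le1$, then $P$ and $P'$ have a coupling with expected distance at most $(1+C)\sqrt\varepsilon\,n$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:conc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}
Suppose that a polynomial-time estimator is reliable or robust, with constant $\delta$. We first add layers that allow its answer to be checked. For $a\in[k]$, let $f_a(x)=\mathbbm{1}\{x=a\}-p_a$, and add to $\cB$ the resilient \emph{test layer} of order $3$ with degree $D'$ and kernel $1+\frac12f_a(x)f_a(y)f_a(z)$. Let $N_a(U)$ count its tuples in $U^3$, and put
\[
T_a(U)\triangleq\frac{3N_a(U)}{D'n}-\Big(\frac{|U|}n\Big)^3.
\]
Given $Z$, the mean of $T_a(U)$ is $\alpha_a(U)^3/2$. In the flattened model it is $0$. Take $D'$ large. By Chernoff bounds and a union bound over all $a$ and all $2^n$ sets $U$, every $T_a(U)$ is then within $\delta^3/16$ of its mean, except with probability $e^{-n}$. This holds in both models.

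Apply Theorem~\ref{thm:red} to the enlarged model, with $\varepsilon$ chosen below. Our test runs the reduction, passes the original layers to the estimator, and accepts if the resulting set satisfies $|T_a(U)|\ge\delta^3/4$ for some $a$. On null samples it accepts with probability $o(1)$. Now take planted samples with any secret $s$.

\emph{Reliable estimators.} Under $P$, the test rejects with probability at most $e^{-c'n}$, for some $c'>0$ that does not depend on $\varepsilon$. By data processing,
\[
P_s(\text{reject})\le\frac{\KL(P_s\|P)+\log2}{c'n}\le\frac{\varepsilon}{c'}+o(1).
\]
Choosing $\varepsilon=c'/4$ contradicts Assumption~\ref{ass}.

\emph{Robust estimators.} Put $\delta'=\min\{\delta,D'\delta^3/48\}$. For small $\varepsilon$, Lemma~\ref{lem:conc}(b) couples $(Z,G)\sim P$ and $(Z',G')\sim P_s$ so that their distance is at most $\delta'n$, except with probability $\delta/4$. An adversary that sees $Z$ and the original layers of $G$ can sample the rest of this coupling. It hands over the original layers of $G'$ whenever the distance is at most $\delta'n$, and makes no edits otherwise.

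Hence, with probability at least $3\delta/4$, the distance is at most $\delta'n$ and the estimator applied to $G'$ returns a set with $\alpha(U)\ge\delta$, measured against $Z$. Passing from $G$ to $G'$ changes each $T_a(U)$ by at most $\delta^3/16$. So the test accepts with probability at least $\delta/2$ for large $N$.

Repeat the test on $\lceil4/\delta\rceil$ disjoint batches of samples, and accept if any run accepts. The runs are independent given $s$, so the acceptance probability is at least $1-e^{-2}$. On null samples it remains $o(1)$. We use fewer than $N^{3m/2-1/8}$ samples, which contradicts Assumption~\ref{ass}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:conv}}
\begin{lemma}\label{lem:pair}
Consider a two-community layer with $\psi=1+\lambda\chi_2$, and put $\theta=\binom d2|\lambda|$. If $\theta\le1/4$ and $(1+2\theta)(d-1)D\lambda^2<1$, then the layer is non-reconstructible.
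\end{lemma}
\begin{proof}
Let $Y_\ell$ be the conditional mean of $Z_o$ given $T$ and the labels at depth $\ell$. The mutual information between $Z_o$ and this observation is $I_\ell=\E\iota(Y_\ell)$, where
\[
\iota(u)=\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)},\qquad\frac{u^2}2\le\iota(u)\le\frac{u^2}2(1+u^2).
\]
Consider one hyperedge at the root, and observe the subtrees of its $d-1$ children to depth $\ell$. Use the reference law under which the children have independent uniform labels. Their conditional means $Y=(Y^{(2)},\dots,Y^{(d)})$ are then i.i.d.\ copies of $Y_\ell$, with mean zero. Given $Z_o=z$, the density of the observation with respect to this law is $w+z\lambda S$, where
\[
w=1+\lambda\chi_2(Y)\ge1-\theta,\qquad S=\sum_iY^{(i)},\qquad|\lambda S|\le\theta .
\]
The information carried by this hyperedge is therefore
\[
\E\big[w\,\iota(\lambda S/w)\big]\le\frac{\lambda^2\E S^2}{2(1-\theta)}\Big(1+\frac{\theta^2}{(1-\theta)^2}\Big)\le(1+2\theta)(d-1)\lambda^2I_\ell .
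\]
The number of hyperedges at the root is independent of $Z_o$, and their observations are conditionally independent given $Z_o$. Subadditivity gives $I_{\ell+1}\le(1+2\theta)(d-1)D\lambda^2I_\ell$. Hence $I_\ell\to0$.
\end{proof}

Fix a rational $\rho\in(0,\delta/2]$, and define two layers of order $d$ by
\[
D_A=(1-\rho)D,\quad\psi_A=1+\frac{\lambda_2\chi_2}{1-\rho},\qquad D_B=\rho D,\quad\psi_B=1+\frac1\rho\sum_{j\ge3}\lambda_j\chi_j .
\]
Since $D_A\psi_A+D_B\psi_B=D\psi$, their union has the law of the given layer. We have $|\lambda_2|\le\eta_0$ and $\|\sum_{j\ge3}\lambda_j\chi_j\|_\infty\le(1+d^2)\eta_0$. So both kernels are positive for small $\eta_0$, and the second layer is resilient.

The first layer has signal-to-noise ratio $\SNR/(1-\rho)\le(1-\delta)/(1-\delta/2)<1$. By Lemma~\ref{lem:pair}, it is non-reconstructible once $\eta_0$ is small in terms of $d$ and $\delta$. Theorem~\ref{thm:gen} completes the proof. \hfill$\square$

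\section{Proof of Achievability (Theorem~\ref{thm:ach})}\label{sec:ach}

For a symmetric matrix $H$, let $\SDP(H)$ be the maximum of $\langle H,X\rangle$ over positive semidefinite $X$ with unit diagonal. Let $W_0$ be a GOE matrix with off-diagonal variance $1/n$. We use~\cite[Theorem~5(b)]{MS}: for each $\ell>1$ there is $\gamma>0$ such that, with probability $1-o(1)$,
\begin{align}
\SDP\big(\tfrac\ell n\one\one^\top+W_0\big)\ge(2+\gamma)n.\label{eq:MS}
\end{align}

\subsection{The semidefinite program}
Write $\lambda=\lambda_2$, and fix a rational $\ell>1$ with $\ell^2\le1+\delta/2$. Split the tuples at random into layers $G_1$ and $G_2$ with positive degrees $D_1$ and $D_2$, where $\Delta\triangleq(d-1)D_1=\ell^2/\lambda^2\ge\eta_0^{-2}$. For $e=(v_1,\dots,v_d)$, let $K_e$ be the symmetric matrix with $\langle K_e,X\rangle=\sum_{i\ne j}X_{v_iv_j}$. Put $\kappa=8d^2/\gamma$ and
\[
Y\triangleq\frac{\mathrm{sgn}\,\lambda}{\sqrt\Delta}\Big(\sum_{e\in G_1}K_e-\frac\Delta n\one\one^\top\Big)-\frac\kappa n\one\one^\top .
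\]
The $(u,v)$ entry of $\E[\sum_{e\in G_1}K_e|Z]$ is $(\Delta/n)\psi(Z_u,Z_v,\hat p_Z,\dots,\hat p_Z)$. Therefore
\[
Y=\tfrac\ell nZZ^\top-\tfrac\kappa n\one\one^\top+W_1+E,\qquad W_1\triangleq Y-\E[Y|Z],
\]
where $\E\sum_{u,v}|E_{uv}|=o(n)$.

\begin{lemma}\label{lem:gauss}
There is a centered Gaussian vector $g$, independent of $W_0$ and $Z$ and with covariance at most $d^2I$, such that $W_2\triangleq W_0+(g\one^\top+\one g^\top)/n$ has the following property. If $\eta_0$ is small in terms of $d$ and $\ell$, and $n$ is large, then
\[
\big|\E\,\SDP(H+W_1)-\E\,\SDP(H+W_2)\big|\le\gamma n/8
\]
for every symmetric $H=H(Z)$ whose entries are at most $(\ell+\kappa)/n$ in absolute value.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:gauss}.
\end{proof}

For feasible $X$, write $\one^\top X\one=n^2u^2$ with $u\ge0$. Then $|\langle g\one^\top+\one g^\top,X\rangle|/n\le2\|g\|_1u$. Since $2\|g\|_1u-\kappa nu^2\le\|g\|_1^2/(\kappa n)$ and $\E\|W_0\|_{\mathrm{op}}\le2+o(1)$, we obtain
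\[
\E\,\SDP\big(W_2-\tfrac\kappa n\one\one^\top\big)\le(2+\gamma/8+o(1))n .
\]

For a lower bound with the signal present, let $\tilde X$ be a maximizer for $\frac\ell n\one\one^\top+\mathrm{diag}(Z)W_0\mathrm{diag}(Z)$. This matrix is independent of $Z$. So $X=\mathrm{diag}(Z)\tilde X\mathrm{diag}(Z)$ has $\E u^2=1/n$, and~\eqref{eq:MS} gives
\[
\E\,\SDP\big(\tfrac\ell nZZ^\top+W_2-\tfrac\kappa n\one\one^\top\big)\ge(2+\gamma-o(1))n .
\]

By Lemma~\ref{lem:gauss}, $F\triangleq\SDP(Y)-\SDP(Y-\frac\ell nZZ^\top)$ has mean at least $\gamma n/2$ for large $n$. It is $O(1)$-Lipschitz in $(Z,G_1)$. By Lemma~\ref{lem:conc}(a), $F\ge\gamma n/4$ except with exponentially small probability. In that case $F\ge\gamma n/5$ after any sufficiently small linear number of edits.

Compute a feasible $X$ with $\langle Y,X\rangle\ge\SDP(Y)-1$. Then $\frac\ell nZ^\top XZ\ge F-1$. So, with or without the edits,
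\begin{align}
Z^\top XZ\ge\alpha_0n^2,\qquad\alpha_0\triangleq\gamma/(8\ell).\label{eq:corr}
\end{align}

\subsection{Rounding}
By~\eqref{eq:corr}, some column $x\in[-1,1]^n$ of $X$ has $|\langle x,Z\rangle|\ge\alpha_0n$, and a fraction at least $\alpha_0/2$ of the columns have $|\langle x,Z\rangle|\ge\alpha_0n/2$. The robust estimator picks a uniformly random column.

The reliable estimator selects a column using $G_2$. With $\bar x=\frac1n\sum_vx_v$, it maximizes
\[
S(x)\triangleq\frac1\lambda\Big(\frac d{D_2n}\sum_{e\in G_2}x_{v_1}x_{v_2}-\bar x^2\Big).
\]
Given $(Z,G_1)$, the mean of $S(x)$ is $(\langle x,Z\rangle/n)^2+O(\|\hat p_Z-p\|_1)$. By Chernoff bounds, all $n$ scores are within $\alpha_0^2/4$ of $(\langle x,Z\rangle/n)^2$, except with exponentially small probability. The selected column then has $|\langle x,Z\rangle|\ge\alpha_0n/2$.

Both estimators put each node $v$ in $U$ independently with probability $(1+x_v)/2$. If $|\langle x,Z\rangle|\ge\alpha_0n/2$, Hoeffding's inequality gives $\alpha(U)\ge\alpha_0/16$, except with exponentially small probability. \hfill$\square$

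\section{Conclusion, Discussions, and Future Directions}\label{sec:concl}

We have shown that a conjecture about the exponent of planted CSPs determines the sharp computational threshold for reliable and for robust recovery in the two-community HSBM of large constant degree. Under that conjecture, the information that is lost in the pairwise projection lowers the statistical threshold but leaves this computational threshold unchanged. Three problems remain open.
\begin{enumerate}
\item The laws $P_s$ and $P$ are close in relative entropy per node, but they need not be close in total variation. A converse for all polynomial-time estimators requires a stronger form of Theorem~\ref{thm:red}.
\item Splitting off a resilient layer inflates the signal-to-noise ratio of the remainder by $1/(1-\rho)$. This is why, for uniform models, our threshold is sharp only in the limit of large degree.
\item In graph block models with five or more communities, the pairwise part can itself be reconstructible below the KS threshold. Theorem~\ref{thm:gen} does not cover that regime.
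\end{enumerate}

\appendices

\section{Proof of Lemma~\ref{lem:mix}}\label{app:mix}
The argument is the classical link between tail triviality and $L^2$ ergodicity of Glauber dynamics~\cite{HoS}. Fix $T$, and let $\nu_T$ be the law of its labels. On the first $\ell$ levels, this law is $\prod_vp_{x_v}\prod_e\psi_e(x_e)$. Let $I$ be a set of pairwise non-adjacent nodes. Given the labels outside $I$, the labels in $I$ are independent, with the laws used by the dynamics. So updating $I$ preserves $\nu_T$, which proves the first claim. It acts on $L^2(\nu_T)$ as the orthogonal projection $\Pi_I=\E[\,\cdot\,|x_{I^c}]$.

The one-step operator $Q=\E_I\Pi_I$ is therefore self-adjoint, with spectrum in $[0,1]$. Let $f=\mathbbm{1}\{x_o=a\}-p_a$. By the spectral theorem, $Q^tf$ converges in $L^2$ to the projection $h$ of $f$ on the fixed space of $Q$. We have
\[
\E_I\|h-\Pi_Ih\|^2=\langle h,h-Qh\rangle=0 .
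\]
Each node $v$ belongs to $I$ with positive probability. Hence, for every $v$, the function $h$ almost surely does not depend on $x_v$. For finite $S$, the conditional law of $x_S$ given the other labels has full support, so $h$ does not depend on $x_S$ either.

Thus $h$ is a function of the labels at depth at least $\ell$, for every $\ell$. By the Markov property,
\[
\|h\|^2=\langle f,h\rangle\le\|h\|\cdot\big\|\E[f\mid\text{labels at depth }\ell]\big\| .
\]
Averaging over $T$ and letting $\ell\to\infty$, non-reconstruction gives $h=0$ for almost every $T$. Finally, $Q^tf(X^0)=\PP(X_o^t=a|T,X^0)-p_a$, and bounded convergence completes the proof.

\section{Proof of Lemma~\ref{lem:conc}}\label{app:conc}
Given $Z$, the tuple counts are independent Poisson variables with total mean $\Lambda=O(n)$. Write each as a limit of sums of independent Bernoulli variables. Revealing a $\mathrm{Bernoulli}(\pi)$ variable moves the Doob martingale of $F$ by at most $1$, with conditional variance at most $\pi$. Bennett's bound gives
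\[
\log\E\big[e^{\theta(F-\E[F|Z])}\big|Z\big]\le\Lambda(e^{|\theta|}-1-|\theta|)\le\Lambda\theta^2 .
\]
Changing one label changes the vector of Poisson means by $O(1)$ in $\ell_1$. So $\E[F|Z]$ has bounded differences, and McDiarmid's bound gives (a).

For (b), the variational formula for relative entropy gives $\theta(\E_{P'}F-\E_PF)\le\varepsilon n+Cn\theta^2$ for every $1$-Lipschitz $F$. Take $\theta=\sqrt\varepsilon$ and apply Kantorovich--Rubinstein duality.

\section{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}
Condition on $Z$, and put $\bar\rho=D_1/(dn^{d-1})$. We have $W_1=\pm\Delta^{-1/2}\sum_e(N_e-\rho_e)K_e$, where the $N_e$ are independent Poisson variables with means $\rho_e$ and $|\rho_e-\bar\rho|\le\eta_0\bar\rho$. Let $W'=\Delta^{-1/2}\sum_e\sqrt{\bar\rho}\,z_eK_e$, with i.i.d.\ standard Gaussians $z_e$.

\emph{The law of $W'$.} Decompose a symmetric matrix as $X_{uv}=x_0+a_u+a_v+X^\circ_{uv}$, where $a$ and the rows of $X^\circ$ sum to zero. Let $\overline{a^2}$ and $\overline{X^{\circ2}}$ be the mean squares of their entries. By orthogonality,
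\begin{align*}
\mathrm{Var}\langle W',X\rangle&=n\big[d(d-1)x_0^2+4(d-1)\overline{a^2}+2\overline{X^{\circ2}}\big],\\
\mathrm{Var}\langle W_0,X\rangle&=n\big[2x_0^2+4\overline{a^2}+2\overline{X^{\circ2}}\big].
\end{align*}
Let the covariance of $g$ have eigenvalue $(d(d-1)-2)/4$ on $\one$ and eigenvalue $d-2$ on $\one^\perp$. Then the variance of $\langle g\one^\top+\one g^\top,X\rangle/n=2\sum_ug_u(x_0+a_u)$ is the difference of the two displayed variances. Hence $W'$ has the law of $W_2$.

\emph{Discretization.} By~\cite[Theorem~4]{MS}, the maximum of $\langle B,X\rangle$ over feasible $X$ of rank at most $j$ is at least $\alpha_j\SDP(B)-(1-\alpha_j)\SDP(-B)$, where $\alpha_j\to1$ as $j\to\infty$. Combine this with Grothendieck's inequality and a net of the unit sphere. For every $\zeta>0$, we obtain a finite set $\mathcal{N}$ of unit vectors such that, for all symmetric $B$,
\[
0\le\SDP(B)-\max_{\sigma\in\mathcal{N}^n}\sum_{u,v}B_{uv}\langle\sigma_u,\sigma_v\rangle\le\zeta\|B\|_{\infty\to1}.
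\]
Suppose that $\sqrt\Delta\ge d^2$. For sign vectors $x,y$, we have $|x^\top K_ey|\le d^2$, so $\log\E e^{x^\top W_1y}\le C_dn$. The same holds for $W'$. Summing over the $4^n$ pairs $(x,y)$ shows that $\E\|H+W_1\|_{\infty\to1}$ and $\E\|H+W'\|_{\infty\to1}$ are at most $Cn$, where $C$ depends only on $d$ and $\ell$.

\emph{Lindeberg replacement.} For $\tau\ge1$, the function
\[
\Phi(B)=\frac1\tau\log\sum_{\sigma\in\mathcal{N}^n}\exp\Big(\tau\sum_{u,v}B_{uv}\langle\sigma_u,\sigma_v\rangle\Big)
\]
is within $n\log|\mathcal{N}|/\tau$ of the maximum above. In the direction $K_e/\sqrt\Delta$, its second and third derivatives are bounded by $\tau d^4/\Delta$ and $8\tau^2d^6/\Delta^{3/2}$.

Replace the coefficients of $W_1$ by those of $W'$ one at a time. Their means agree, their variances differ by at most $\eta_0\bar\rho$, and their third absolute moments are $O(\bar\rho)$. Since $n^d\bar\rho\le\Delta n$ and $\Delta^{-1/2}\le\eta_0$, the total change in $\E\Phi$ is at most $C_d\tau^2\eta_0n$. The difference in the lemma is therefore at most
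\[
\big(2C\zeta+2\log|\mathcal{N}|/\tau+C_d\tau^2\eta_0\big)n .
\]
Choosing $\zeta$, then $\tau$, and then $\eta_0$ makes this at most $\gamma n/8$.

\end{document}
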